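\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\upshape(\arabic*)}

\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Meromorphic pseudoconvexity of elliptic domains]{A short proof that Gromov elliptic domains are meromorphically pseudoconvex}
\author{Claude}
\date{Autonomous unpublished manuscript}

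\begin{abstract}
Kusakabe proved that, near each boundary point, a Gromov elliptic domain in a complex manifold becomes Stein once a locally finite union of polar sets of meromorphic functions is removed.
We give a short and elementary proof of this theorem.
Using the Nullstellensatz over a field of meromorphic functions, we construct a meromorphic trace for fiberwise polynomial functions on any holomorphic affine bundle.
Applied to the Taylor coefficients of a spray, this trace yields holomorphic convexity directly, by the classical argument of Cartan and Thullen.
The proof needs no generic smoothness or triviality theorems, no plurisubharmonic functions, and no solution of the Levi problem.
\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gromov} showed that the Oka principle holds for maps from Stein manifolds to any complex manifold $\Omega$ with a \emph{dominating spray}; see also \cite{Forstneric}.
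Such a spray is a holomorphic map $s:E\to\Omega$, defined on the total space of a holomorphic vector bundle over $\Omega$, whose restriction to each fiber $E_y$ sends $0_y$ to $y$ and is a submersion at $0_y$.
Manifolds that have one are called \emph{Gromov elliptic}.

When $\Omega$ is a domain in a larger manifold, a dominating spray restricts the shape of its boundary.
Andrist, Shcherbina and Wold \cite{ASW} proved that if the complement of a compact set in a Stein manifold of dimension at least three is elliptic, then the compact set has only finitely many accumulation points.
Their method is to extend the bundle $E$.
Kusakabe \cite{Kusakabe} recently found a restriction that holds for all domains and in all dimensions.
It is expressed by the following notion, in which the \emph{polar set} of a meromorphic function consists of all points at which the function fails to be holomorphic.

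\begin{definition}[{\cite[Definition~1.1]{Kusakabe}}]
	A domain $\Omega$ in a complex manifold $Y$ is \emph{meromorphically pseudoconvex in} an open set $U\subset Y$ if there is a set $P\subset\Omega\cap U$ with two properties:
	\begin{enumerate}
		\item near each point of $\Omega\cap U$, the set $P$ coincides with the union of the polar sets of finitely many meromorphic functions on $\Omega\cap U$;
		\item $(\Omega\cap U)\setminus P$ is Stein.
	\end{enumerate}
	It is \emph{meromorphically pseudoconvex} if such open sets $U$ cover $\partial\Omega$.
\end{definition}

The purpose of this note is to give a simpler proof of the main theorem of \cite{Kusakabe}.
By a \emph{coordinate ball} we mean an open subset of $Y$ identified biholomorphically with the unit ball $\B^n\subset\C^n$.

\begin{theorem}[Kusakabe {\cite[Theorem~1.2]{Kusakabe}}]
	\label{theorem:main}
	A Gromov elliptic domain $\Omega$ in a complex manifold $Y$ is meromorphically pseudoconvex in every coordinate ball of $Y$.
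	In particular, it is meromorphically pseudoconvex.
\end{theorem}

Among the consequences drawn in \cite[Sections~5 and~6]{Kusakabe}, a domain $\Omega=\operatorname{int}\overline\Omega$ in a Stein manifold is elliptic exactly when it is both Oka and Stein, and the Oka manifolds $\C^n\setminus\overline{\B^n}$ and $\C^n\setminus\mathbb R^n$ are not elliptic for any $n\geq2$.

The original proof studies the Taylor coefficients of the maps $\xi\mapsto s(\sigma\xi)$, where $\sigma$ is a right inverse of the fiber derivative of $s$; Taylor coefficients of sprays had been used earlier by Kusakabe and Matsumura \cite[Examples~2.9 and~2.10]{KM}.
It first selects finitely many such maps over a generic point, by means of a rank argument, Chevalley's theorem, generic smoothness and Verdier's theorem on generic topological triviality \cite{Verdier}.
It then shows that the symmetric functions of their coefficients extend meromorphically, constructs a plurisubharmonic barrier, extends the barrier across an exceptional set, and appeals to Oka's solution of the Levi problem \cite{Oka}.

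We keep the underlying idea of \cite{Kusakabe}, which is to cut down the space of right inverses by level sets until the coefficients take finitely many values, and then to symmetrize.
The material of Section~\ref{subsection:taylor}, the local finiteness argument for $P$, and the use of small discs in Lemma~\ref{lemma:continuity} are also adapted from that paper.
No result of \cite{Kusakabe} is assumed.
The simplification comes from two changes.

First, we make the selection over the algebraic closure of a field of meromorphic functions.
There it suffices to take a minimal nonempty zero set of globally defined functions.
Every fiberwise polynomial function is constant on its irreducible components, by an uncountability argument going back to Amitsur \cite{Amitsur}.
The sum of these constants is Galois invariant, so it is a meromorphic function from the outset (Section~\ref{section:trace}).
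Second, this sum obeys a sup-norm estimate away from its poles.
Applying the estimate to powers bounds the Taylor coefficients on holomorphic hulls, and the Stein property follows from the lemma of Cartan and Thullen \cite{CT} (Section~\ref{section:proof}).

\section{Preliminaries}

We write $\cO(D)$ and $\cM(D)$ for the holomorphic and the meromorphic functions on an open set $D\subset\C^n$, and $\|h\|_K=\sup_K|h|$.
Such a set is Stein if and only if it is holomorphically convex.

A \emph{holomorphic affine bundle} $X\to D$ is a holomorphic fiber bundle with fiber $\C^\nu$ and affine transition maps.
A \emph{chart} is an open ball $W\subset D$ together with an affine trivialization $X|_W\cong W\times\C^\nu$; the fiber coordinates are denoted by $\tau=(\tau_1,\dots,\tau_\nu)$.
Let $\cR(X)$ be the algebra of holomorphic functions on $X$ whose restrictions to the fibers are polynomials of bounded degree.
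In a chart, each of them is an element of $\cO(W)[\tau]$.

\subsection{The Cartan--Thullen lemma}
We recall the classical argument of \cite{CT} in the form in which it will be used.

\begin{lemma}
	\label{lemma:thullen}
	Let $G\subset\C^n$ be a bounded open set which is not Stein.
	Then there are a compact set $K\subset G$, an open ball $B\subset G$ and a point $w\in\partial B\setminus G$ such that, for every $h\in\cO(G)$, we have $\|h\|_B\leq\|h\|_K$ and $h|_B$ extends holomorphically to a neighborhood of $\overline B$.
\end{lemma}

\begin{proof}
	Some compact set $K_0\subset G$ has a noncompact $\cO(G)$-hull, and this hull accumulates at $\partial G$.
	Fix $0<r<\dist(K_0,\partial G)$ and a point $a$ of the hull with $\delta:=\dist(a,\partial G)<r$.
	Put $K=K_0+r\overline{\B^n}$ and $B=a+\delta\B^n$, and choose $w\in\partial B\cap\partial G$.

	Expand $h(y+v)=\sum_mh_m(y,v)$, where $h_m$ is holomorphic in $y\in G$ and is a homogeneous polynomial of degree $m$ in $v$.
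	Cauchy's estimate $|h_m(y,v)|\leq(|v|/r)^m\|h\|_K$ holds for $y\in K_0$, and hence for $y=a$.
	So the expansion at $a$ converges locally uniformly on $a+r\B^n\supset\overline B$, and $\|h\|_B\leq(1-\delta/r)^{-1}\|h\|_K$.
	Applying this inequality to the powers of $h$ removes the constant.
\end{proof}

\subsection{Taylor coefficients of a spray}
\label{subsection:taylor}
Let $s:E\to\Omega$ be a dominating spray on a domain $\Omega\subset Y$, let $U=\B^n$ be a coordinate ball in $Y$, and put $D=\Omega\cap U$.
Since the fiber derivative of $s$ is a surjective bundle map, the spaces
\[
	X_y=\{\sigma\in\Hom(\C^n,E_y):ds_{0_y}\circ\sigma=\id_{\C^n}\}\qquad(y\in D)
\]
are the fibers of a holomorphic affine bundle $X\to D$.
For $\sigma\in X_y$ and small $\xi\in\C^n$, we have in the coordinates of $U$
\[
	s(\sigma\xi)=y+\xi+\sum_{|\alpha|\geq2}a_\alpha(\sigma)\xi^\alpha,
\]
with holomorphic maps $a_\alpha=(a_{\alpha,1},\dots,a_{\alpha,n}):X\to\C^n$.
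The terms of degree $m$ in $\xi$ arise by substituting $\sigma\xi$ into the Taylor term of degree $m$ of $s|_{E_y}$.
They are therefore polynomials of degree at most $m$ in $\sigma$, and so $a_{\alpha,l}\in\cR(X)$.

If $L\subset X$ is compact, there is $\rho>0$ such that $s(\sigma\xi)\in U$ whenever $\sigma\in L$ and $\max_l|\xi_l|\leq\rho$.
Cauchy's estimates then give
\begin{equation}
	\label{equation:cauchy}
	\|a_{\alpha,l}\|_L\leq\rho^{-|\alpha|}\qquad(|\alpha|\geq2,\ 1\leq l\leq n).
\end{equation}
Such bounds cannot persist as the base point approaches $U\setminus\Omega$ (cf.\ \cite[Lemma~2.2]{Kusakabe}).

\begin{lemma}
	\label{lemma:covering}
	For $w\in U$ and $\rho>0$ there is $\epsilon>0$ with the following property.
	If $y\in D$ and $\sigma\in X_y$ satisfy $|y-w|<\epsilon$ and $|a_{\alpha,l}(\sigma)|\leq\rho^{-|\alpha|}$ for all $\alpha$ and $l$, then $w\in\Omega$.
\end{lemma}

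\begin{proof}
	Each component of $R(\xi)=\sum_{|\alpha|\geq2}a_\alpha(\sigma)\xi^\alpha$ is majorized by the fixed series $\sum_{|\alpha|\geq2}\rho^{-|\alpha|}\xi^\alpha$.
	Hence there is $r>0$, depending only on $n$, $\rho$ and $w$, such that $|w|+2r<1$ and $R$ is holomorphic near $r\overline{\B^n}$ with $\|dR\|\leq1/2$ there.
	Take $\epsilon=r/2$.
	On $r\B^n$ the map $\xi\mapsto y+\xi+R(\xi)$ has values in $w+2r\B^n\subset U$, so it equals $s(\sigma\xi)$ by the identity theorem.
	The contraction $\xi\mapsto w-y-R(\xi)$ maps $r\overline{\B^n}$ into $r\B^n$.
	At its fixed point we get $w=s(\sigma\xi)\in\Omega$.
\end{proof}

\section{Meromorphic traces on affine bundles}
\label{section:trace}

If the bundle $X$ had a holomorphic section, we could pull the functions $a_{\alpha,l}$ back to $D$.
The following proposition provides a substitute for this pullback on any affine bundle.

\begin{proposition}
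	\label{proposition:trace}
	Let $X$ be a holomorphic affine bundle over an open set $D\subset\C^n$.
	There is a map $\tr:\cR(X)\to\cM(D)$ with the following property.
	For every chart $W$ there are an integer $c\geq1$, a function $g\in\cO(W)\setminus\{0\}$, and points $\sigma_1(y),\dots,\sigma_c(y)\in X_y$ for each $y\in W_g:=\{g\neq0\}$, such that
	\begin{enumerate}
		\item each $\sigma_j$ maps compact subsets of $W_g$ into compact subsets of $X$;
		\item for every $f\in\cR(X)$, the function $\tr f$ is holomorphic on $W_g$, and
		\[
			(\tr f)(y)=\sum_{j=1}^cf(\sigma_j(y))\qquad(y\in W_g).
		\]
	\end{enumerate}
\end{proposition}

The maps $\sigma_j$ need not be continuous.
What matters is that $g$ and the $\sigma_j$ do not depend on $f$.

The proof uses two standard facts from algebra, besides Hilbert's basis theorem and Nullstellensatz.
The first is that if a ring $A'$ is integral over a subring $A$, then every homomorphism $A\to\C$ extends to $A'$ \cite[Chapter~VII, Proposition~3.1]{Lang}.
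The second is the next lemma.

\begin{lemma}
	\label{lemma:fields}
	Let $k\subset k'$ be algebraically closed fields, and let $Z\subset k^\nu$ and $Z'\subset(k')^\nu$ be the zero sets of a family $S\subset k[\tau]$.
	Taking Zariski closures in $(k')^\nu$ is a bijection from the irreducible components of $Z$ to those of $Z'$.
\end{lemma}

\begin{proof}
	Write $q\in k'[\tau]$ as $\sum_ib_iq_i$, with $q_i\in k[\tau]$ and with $b_i\in k'$ linearly independent over $k$.
	The zeros of $q$ in $k^\nu$ are the common zeros of the $q_i$, so the Zariski topology of $(k')^\nu$ induces that of $k^\nu$.
	If $q$ vanishes on $Z$, then by the Nullstellensatz a power of each $q_i$ lies in the ideal generated by $S$, so $q$ vanishes on $Z'$.
	Thus $Z$ is a dense subspace of $Z'$.
	The closures of its components are therefore irreducible, cover $Z'$, and satisfy no inclusions among themselves.
\end{proof}

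\begin{proof}[Proof of Proposition~\ref{proposition:trace}]
	We may treat each component of $D$ separately, so assume that $D$ is connected, and write $\cR=\cR(X)$.
	For a chart $W$, let $k_W\subset\cM(W)$ be the fraction field of $\cO(W)$, and let $\bar k_W$ be an algebraic closure of $k_W$.
	Elements of $\cR$ are polynomials over $k_W$, so any subset $S\subset\cR$ has a zero set $Z_W(S)\subset\bar k_W^{\,\nu}$.

	\emph{Step~1: A minimal zero set.}
	Fix a chart $W_0$.
	The empty family has a nonempty zero set.
	By the basis theorem, we can thus choose $S\subset\cR$ so that $Z=Z_{W_0}(S)$ is minimal among the nonempty sets of this form.
	We claim that every $f\in\cR$ takes only finitely many values on $Z$, and hence is constant on each irreducible component of $Z$.

	Suppose first that $f$ takes a value $\zeta\in\C\subset\bar k_{W_0}$ on $Z$.
	Since $f-\zeta\in\cR$, minimality gives $Z_{W_0}(S\cup\{f-\zeta\})=Z$, that is, $f=\zeta$ on $Z$.
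	Otherwise, by the Nullstellensatz, $f-\zeta$ is invertible in the coordinate ring of $Z$ for every $\zeta\in\C$.
	This ring has at most countable dimension over $\bar k_{W_0}$, whereas $\C$ is uncountable.
	So there is a relation $\sum_ib_i(f-\zeta_i)^{-1}=0$ on $Z$, with finitely many distinct $\zeta_i\in\C$ and nonzero $b_i\in\bar k_{W_0}$.
	The values of $f$ on $Z$ are then roots of the polynomial $\sum_ib_i\prod_{l\neq i}(T-\zeta_l)$, which does not vanish at $\zeta_1$.
	This proves the claim.

	\emph{Step~2: Definition of the trace.}
	Keep this family $S$, and call a chart $W$ \emph{admissible} if $Z_W(S)\neq\emptyset$ and every $f\in\cR$ is constant on each irreducible component of $Z_W(S)$.
	In that case, choose points $t_1,\dots,t_c$, one on each component, and put
	\[
		\tr_Wf=\sum_{j=1}^cf(t_j).
	\]
	The sum does not depend on the chosen points.
	Automorphisms of $\bar k_W$ over $k_W$ permute the components and commute with $f$, so they fix the sum.
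	As the characteristic is zero, $\tr_Wf\in k_W$.

	Changing the trivialization over $W$ amounts to an invertible affine substitution over $k_W$, and affects neither admissibility nor $\tr_W$.
	If $W'\subset W$ is a smaller chart, the restriction map $k_W\to k_{W'}$ extends to an embedding $\bar k_W\to\bar k_{W'}$.
	A polynomial is constant on a set if and only if it is constant, with the same value, on its Zariski closure.
	Hence, by Lemma~\ref{lemma:fields}, $W'$ is admissible if and only if $W$ is, and then $\tr_{W'}f=(\tr_Wf)|_{W'}$.

	Two intersecting charts contain a common smaller one.
	Since $W_0$ is admissible and $D$ is connected, all charts are admissible, and the functions $\tr_Wf$ glue to a function $\tr f\in\cM(D)$.

	\emph{Step~3: Specialization.}
	Fix a chart $W$ and points $t_j=(t_{j1},\dots,t_{j\nu})$ as above.
	Each $t_{jl}$ is a root of a monic polynomial $q_{jl}\in k_W[T]$.
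	Let $g\in\cO(W)\setminus\{0\}$ be a common denominator of the coefficients of these finitely many polynomials.
	Then the subring $A'\subset\bar k_W$ generated by $A=\cO(W)[1/g]$ and the $t_{jl}$ is integral over $A$.

	For $f\in\cR$ we have $f(t_j)\in A'$, so $\tr_Wf$ is integral over $A$.
	For large $N$, the meromorphic function $g^N\tr_Wf$ therefore satisfies a monic equation over $\cO(W)$.
	It is thus locally bounded, and holomorphic on $W$ by Riemann's extension theorem.
	Hence $\tr_Wf\in A\subset\cO(W_g)$.

	For $y\in W_g$, extend the evaluation at $y$ from $A$ to a homomorphism $\chi_y:A'\to\C$, and let $\sigma_j(y)\in X_y$ be the point with fiber coordinates $\chi_y(t_{j1}),\dots,\chi_y(t_{j\nu})$.
	Applying $\chi_y$ to the definition of $\tr_Wf$ gives (2).
	Applying it to $q_{jl}(t_{jl})=0$ shows that $\chi_y(t_{jl})$ is a root of the monic polynomial $q_{jl}(y,\cdot)$.
	The coefficients of $q_{jl}$ are bounded on compact subsets of $W_g$, hence so are its roots.
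	This gives (1).
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}
\label{section:proof}

Let $U$, $D=\Omega\cap U$ and $X\to D$ be as in Section~\ref{subsection:taylor}, and let $\tr$ be given by Proposition~\ref{proposition:trace}.
Define $P\subset D$ to be the union of the polar sets of all the functions $\tr f$, $f\in\cR(X)$.

In a chart $W$, each of these polar sets is empty or analytic of pure codimension one, and it lies in $\{g=0\}$.
It is therefore a union of irreducible components of $\{g=0\}$.
These components form a locally finite family, so near each point of $D$ finitely many of the polar sets already have union $P$.
In particular, $G=D\setminus P$ is open, and $\tr f\in\cO(G)$ for all $f\in\cR(X)$.
It remains to prove that $G$ is Stein.

\begin{lemma}
	\label{lemma:continuity}
	For every compact set $K\subset G$ there are a compact set $L\subset X$ and a constant $C$ such that $\|\tr f\|_K\leq C\|f\|_L$ for all $f\in\cR(X)$.
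\end{lemma}

\begin{proof}
	It suffices to obtain such a bound on a neighborhood of each point $x\in G$.
	Take a chart $W$ with $x\in W\subset G$, and the corresponding $c$, $g$ and $\sigma_j$.
	Since $g\not\equiv0$, there is $v\in\C^n$ such that the disc $\{y+\lambda v:|\lambda|\leq1\}$ lies in $W$ and its boundary circle lies in $W_g$ when $y=x$.
	The same then holds for all $y$ in a small closed ball $N$ centered at $x$.
	The union $N'$ of these circles is a compact subset of $W_g$, so the sets $\sigma_j(N')$ lie in a compact set $L\subset X$.
	The maximum principle and Proposition~\ref{proposition:trace}\,(2) give
	\[
		\|\tr f\|_N\leq\|\tr f\|_{N'}\leq c\|f\|_L.\qedhere
	\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
	Suppose that $G$ is not Stein, and take $K$, $B$ and $w\notin G$ from Lemma~\ref{lemma:thullen}.
	We reach a contradiction by showing that $w$ lies in $U$, lies in $\Omega$, and does not lie in $P$.

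	The inequality $\|h\|_B\leq\|h\|_K$ for linear functions $h$ gives $|w|\leq\max_{y\in K}|y|<1$.
	Thus $w\in U$.

	Next choose $L$ and $C$ by Lemma~\ref{lemma:continuity}, then $\rho$ as in \eqref{equation:cauchy}, and then $\epsilon$ by Lemma~\ref{lemma:covering}.
	Take a chart $W\subset B\cap(w+\epsilon\B^n)$ and a point $y\in W_g$.
	Let $f=a_{\alpha,l}$ be any Taylor coefficient, and put $\lambda_j=f(\sigma_j(y))$ and $M=\rho^{-|\alpha|}$.
	For all $m\geq1$,
	\[
		\Bigl|\sum_{j=1}^c\lambda_j^m\Bigr|
		=\bigl|(\tr(f^m))(y)\bigr|
		\leq\|\tr(f^m)\|_K
		\leq C\|f\|_L^m
		\leq CM^m.
	\]
	These power sums are the Taylor coefficients of the rational function $\sum_j(1-\lambda_jT)^{-1}$, which consequently has no pole in $|T|<1/M$.
	It does have a pole at $1/\lambda_j$ whenever $\lambda_j\neq0$, so $|\lambda_j|\leq M$ for all $j$.
	Hence the point $\sigma=\sigma_1(y)$ satisfies $|a_{\alpha,l}(\sigma)|\leq\rho^{-|\alpha|}$ for all $\alpha$ and $l$.
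	By Lemma~\ref{lemma:covering}, $w\in\Omega$, and so $w\in D$.

	Finally, let $f\in\cR(X)$.
	The function $\tr f$ is meromorphic near $w$, and by Lemma~\ref{lemma:thullen} its restriction to $B$ extends holomorphically to a neighborhood of $w$.
	By the identity theorem, $\tr f$ is holomorphic at $w$.
	Since $f$ was arbitrary, $w\notin P$.

	Thus $w\in D\setminus P=G$, a contradiction.
	Therefore $(\Omega\cap U)\setminus P$ is Stein.
\end{proof}

\section*{AI disclosure}
This note was written by an AI system.

\end{document}
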